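\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Notation}[Thm]{Notation}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Exl}[Thm]{Example}
\newtheorem{defintro}[thmintro]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\BF}{B_{\mathcal F}}
\newcommand{\Nv}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\mathrm{lb}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\supp}{supp}
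\DeclareMathOperator{\Homeo}{Homeo}

\title[Closed leaves and bounded cohomology]{Closed leaves and the bounded cohomology of leaf-preserving diffeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the real bounded cohomology of the group of leaf-preserving diffeomorphisms of an arbitrary one-dimensional foliation of a closed manifold. It depends only on a Banach space spanned by rotation numbers on the closed leaves. If there are finitely many closed leaves, it is the polynomial ring on their Euler classes; if there are infinitely many, it vanishes exactly in degrees one and three. In the smooth and continuous categories we classify the quasimorphisms and compute the stable commutator length on a natural central extension. In particular, on a connected manifold of dimension at least two the group is uniformly perfect if and only if no leaf is closed. This had been shown by Fukui for the two-dimensional torus.
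\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\noindent
Counting commutators is one of the oldest ways to extract geometry from a group of transformations. Many groups of diffeomorphisms are perfect, by the work of Mather and Thurston \cite{Mather,Thurston}, but the number of commutators needed to express an element is a more delicate matter. For lifts of circle homeomorphisms it grows with the rotation number, and this is the source of the Milnor--Wood inequality \cite{Wood,EHN}. For many manifolds of higher dimension it is bounded, as shown by Burago, Ivanov and Polterovich \cite{BIP} and by Tsuboi \cite{Tsuboi-uniform}; the group is then called \emph{uniformly perfect}. Through Bavard's duality \cite{Bavard}, such estimates are tied to bounded cohomology in degree two. Higher degrees are much harder to reach. Matsumoto and Morita \cite{MM} proved the first vanishing theorem for a homeomorphism group in 1985, and it took more than thirty years until Monod and Nariman \cite{MN} showed that, for the homeomorphisms or diffeomorphisms of the circle, the answer is the polynomial ring on the Euler class.

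The present paper treats these problems for foliations. Let $\F$ be a smooth one-dimensional foliation of a closed manifold $M$, for instance the orbit foliation of a flow without fixed points. Fix $0\le r\le\infty$, and let $G$ be the group of those $C^r$-diffeomorphisms of $M$ which are isotopic to the identity through $C^r$-diffeomorphisms mapping each leaf to itself. We regard $G$ as a discrete group. For $r=\infty$ it is perfect by a theorem of Rybicki and Tsuboi \cite{Rybicki,Tsuboi-foliation}, and the problem is to decide for which foliations it is uniformly perfect. Fukui \cite{Fukui} solved this for $M=\mathbb T^2$, where the condition is the absence of closed leaves. In higher dimensions, rotation along closed leaves is known to give obstructions; see Fukui and Yagasaki \cite{FY}. Positive results are known for minimal laminations with totally disconnected transversals: Aliste-Prieto and Petite \cite{AP} proved uniform perfectness there, and Campagnolo, Fournier-Facio, Lodha and Moraschini \cite{CFLM} proved that the piecewise linear groups of Matte Bon and Triestino \cite{MBT} are \emph{boundedly acyclic}, that is, have no real bounded cohomology in positive degrees. To our knowledge, the problem has remained open for general foliations of manifolds of dimension three and more. We settle it as follows (see Corollary~\ref{cor:aperiodic}).

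\begin{thmintro}\label{intro:aperiodic}
Let $M$ be connected of dimension at least two, and let $r\in\{0,\infty\}$. The following are equivalent.
\begin{enumerate}
\item $\F$ has no closed leaves.
\item $G$ is uniformly perfect.
\item Every conjugation-invariant norm on $G$ is bounded.
\item $G$ has no nonzero homogeneous quasimorphism.
\item $G$ is boundedly acyclic.
\end{enumerate}
\end{thmintro}

When closed leaves are present, they account for all of the bounded cohomology. To say this precisely, we pass to the central extension $\Gamma$ of $G$ whose elements also record how far each point has travelled along its leaf (Definition~\ref{def:Gamma}). For connected $M$ one has $\Gamma=G$ unless all leaves are closed.

\begin{defintro}
Let $P$ be the set of closed leaves, each given an orientation. Every $g\in\Gamma$ has a real rotation number $\rot_\gamma(g)$ on each $\gamma\in P$, and these form an element $\rot(g)\in\ell^\infty(P)$. The \emph{rotation space} $\BF$ is the closed linear span of $\rot(\Gamma)$.
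\end{defintro}

The classical formula for stable commutator length on the circle then holds for every foliation (see Theorem~\ref{thm:scl}).

\begin{thmintro}\label{intro:scl}
Let $r\in\{0,\infty\}$. For every $g\in\Gamma$,
\[
\scl(g)=\frac12\sup_{\gamma\in P}|\rot_\gamma(g)|
\qquad\text{and}\qquad
\cl(g)\le C\,(1+\scl(g)),
\]
where $C$ depends only on $\dim M$. The homogeneous quasimorphisms on $\Gamma$ are exactly the integrals of $\rot$ against finite signed Borel measures on $P$.
\end{thmintro}

For a subgroup $A$ of a normed space, let $K(A)$ be the standard simplicial model of the Eilenberg--MacLane space $K(A,2)$, whose $q$-simplices are the $A$-valued $2$-cocycles on the $q$-simplex. Write $H^*_{\lb}(K(A))$ for the cohomology of those real cochains which are bounded on norm-bounded sets of simplices. The coboundary of $\rot$ defines a map from the classifying space of $G$ to $K(\BF)$, and our main result is that this map computes bounded cohomology (see Theorem~\ref{thm:main} and Corollary~\ref{cor:infinite}).

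\begin{thmintro}\label{intro:main}
For every $0\le r\le\infty$ there is an isomorphism of rings
\[
H^*_b(G;\R)\cong H^*_{\lb}(K(\BF)).
\]
If $\F$ has exactly $N<\infty$ closed leaves, this is the polynomial ring $\R[e_1,\dots,e_N]$ on their bounded Euler classes. If $\F$ has infinitely many closed leaves, then $H^n_b(G;\R)=0$ if and only if $n=1$ or $n=3$.
\end{thmintro}

For $M=S^1$ this gives a new proof of the theorem of Monod and Nariman. Their method, like the one used for Thompson's group $T$ in \cite{FLM,Monod}, rests on transitivity on ordered configurations of points, and there is no such transitivity on configurations of transversals. We show instead that the ``approximate kernel'' of $\rot$, made up of the elements with bounded rotation numbers, is boundedly acyclic in a suitable sense. Given finitely many such elements, a semicontinuity argument produces a metric on the leaves in which they move points by a bounded amount and all closed leaves are long. We then apply a version of Thurston's fragmentation \cite{Thurston}.

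The difficulty is that nothing else is known about this metric, so the number of fragments must be bounded in terms of $\dim M$ alone. Bounds of this kind are provided by the long thin covers of Bartels, L\"uck and Reich \cite{BLR} and of Kasprowski and R\"uping \cite{KR}. We use them through a technique of Hirshberg, Szab\'o, Winter and Wu \cite[Section~7]{HSWW}, which encodes a cover by a map that is Lipschitz along orbits and pulls small sets back into tubes. The form we need is proved from scratch in Section~\ref{sec:tubes}. Finally, the last assertion of Theorem~\ref{intro:main} comes from Banach space theory: degree three is governed by a theorem of Kalton and Roberts \cite{KaltonRoberts}, and the higher odd degrees by a twisted sum of $\ell^1$ and $c_0$ \cite{CC,CCKY}.

\section{Preliminaries}

\noindent
Throughout, $M$ is a closed smooth manifold of dimension $d\ge1$ and $\F$ is a smooth foliation of $M$ with one-dimensional leaves. We assume neither that $M$ is connected nor that $\F$ is orientable. A $C^0$-diffeomorphism is a homeomorphism.

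\begin{Notation}
A \emph{complex} is a semi-simplicial set. Chains and cochains are real and unnormalized; chains carry the $\ell^1$-norm and bounded cochains the supremum norm. The \emph{nerve} $\Nv\Lambda$ of a group $\Lambda$ has as $q$-simplices the tuples $[g_0,\dots,g_q]$ modulo simultaneous right multiplication, and we write $g_{ij}=g_ig_j^{-1}$. Its bounded cochains compute $H^*_b(\Lambda)=H_b^*(\Lambda;\R)$. The \emph{defect} of a map $\rho$ from $\Lambda$ to a normed space is $\sup_{g,h}\|\rho(gh)-\rho(g)-\rho(h)\|$. A real function of finite defect is a \emph{quasimorphism}, and it is \emph{homogeneous} if it is a homomorphism on every cyclic subgroup. We write $\cl$ for commutator length and $\scl(g)=\lim\cl(g^n)/n$.
\end{Notation}

\begin{Notation}
A \emph{metric} always means a smooth metric on the line bundle $T\F$. Given one, a \emph{leaf curve} is a unit speed parametrization $\ell\colon\R\to M$ of a leaf. The unit vectors in $T\F$ form a double cover $S\F$ of $M$, and $\ell_v$ denotes the leaf curve with initial velocity $v\in S\F$. The curves $\ell_v'$ are the orbits of a smooth flow on $S\F$ without fixed points. In particular, the lengths of the closed leaves are bounded away from zero.
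\end{Notation}

\begin{Def}\label{def:Gamma}
An element $g$ of $\Gamma$ is a $C^r$-section $\xi_g$ of $T\F$ such that, for every leaf curve $\ell$, the function
\[
g_\ell(t)=t+\langle\xi_g(\ell(t)),\ell'(t)\rangle
\]
is strictly increasing, with positive derivative if $r\ge1$. The group law is $(gh)_\ell=g_\ell\circ h_\ell$; inverses exist by the implicit function theorem, or by monotonicity if $r=0$. The \emph{support} of $g$ is the closed support of $\xi_g$, and its \emph{displacement} is $|g|=\|\xi_g\|_\infty$. For $U\subset M$ open, $\Gamma_U$ is the subgroup of elements with support in $U$.
\end{Def}

A change of metric only reparametrizes the leaf curves, so the group $\Gamma$ and the supports do not depend on it. Once a metric is fixed, $\Gamma$ is a convex set of sections. Right multiplications are affine maps of this set, and
\[
|gh^{-1}|=\|\xi_g-\xi_h\|_\infty .
\]
The \emph{diameter} of a simplex of $\Nv\Gamma$ is $\max_{i,j}|g_{ij}|$.

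\begin{Rmk}\label{rmk:center}
The formula $\ell(t)\mapsto\ell(g_\ell(t))$ defines a homomorphism $\Gamma\to G$. It is onto, since the tracks of an isotopy are paths in leaves, and their signed lengths define a section $\xi$; one reads off its regularity in foliation charts. The kernel $Z$ consists of those $g$ for which every $g_\ell$ is a translation leaving $\ell$ invariant. Hence $Z$ is central. Surjections with amenable kernel induce isomorphisms in bounded cohomology \cite{Gromov}, so $H^*_b(G)\cong H^*_b(\Gamma)$.

For $g\in Z$, every nonzero value of $\xi_g$ is at least as long as some closed leaf. The zero set of $\xi_g$ is therefore open and closed. If $M$ is connected, it follows that $Z$ is cyclic, and that it is trivial unless all leaves are closed.
\end{Rmk}

We collect what is known about the local model. Let $V$ be a smooth manifold of dimension $d-1$, not necessarily compact or connected. Let $H(V)$ be the group of compactly supported $C^r$-diffeomorphisms of $V\times\R$ which preserve each line $\{y\}\times\R$.

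\begin{Lemma}\label{lem:local}
\leavevmode
\begin{enumerate}
\item For $V'\subset V$ relatively compact and $a>0$ there is $u\in H(V)$ such that the sets $u^p(V'\times[-a,a])$, $p\ge0$, are pairwise disjoint.
\item For $q\ge1$ there is $C$, depending only on $q,d,r$, such that every $\ell^1$-cycle $z$ of degree $q$ on $\Nv H(V)$ bounds an $\ell^1$-chain of norm at most $C\|z\|$.
\item If $r\in\{0,\infty\}$, every element of $H(V)$ is a product of two commutators.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Take a compactly supported smooth diffeomorphism $f$ of $\R$ with $f(-a)>a$, and a compactly supported smooth function $\chi\colon V\to[0,1]$ equal to $1$ on $V'$. Let $u$ act on the line over $y$ by $\chi(y)f+(1-\chi(y))\id$.

(2) By (1), every finitely generated subgroup of $H(V)$ commutes with its conjugates by all positive powers of some element. A group with this property is boundedly acyclic \cite[Theorem~1.3]{CFLM}; see also \cite{Monod}. By duality its $\ell^1$-homology vanishes in positive degrees \cite{MM}, and the open mapping theorem gives a constant for each $V$. Given a sequence $V_i$, each $H(V_i)$ is a retract of $H(\bigsqcup_iV_i)$, so one constant works for all $V_i$. Hence the optimal constants are bounded independently of $V$.

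(3) For $r=\infty$ the group is perfect \cite{Rybicki,Tsuboi-foliation}; its elements are compactly isotopic to the identity by convexity. The assertion then follows from (1) and the following result \cite[Theorem~2.2]{BIP}. If $H$ is a subgroup of a group $\Lambda$, the conjugates $u^pHu^{-p}$, $p\ge0$, commute pairwise, and $\nu$ is a conjugation-invariant norm on $\Lambda$, then
\begin{equation}\label{eq:BIP}
\cl_\Lambda(g)\le2\quad\text{and}\quad\nu(g)\le14\,\nu(u)\qquad\text{for all } g\in[H,H].
\end{equation}
For $r=0$ we use the infinite repetition of \cite{Mather}. Let $g$ be supported in $V'\times[-a,a]$. The intervals $f^p[-a,a]$ converge to a point, so $\hat g=\prod_{p\ge0}u^pgu^{-p}$ belongs to $H(V)$, and $g=[\hat g,u]$.
\end{proof}

\section{The rotation space}

\noindent
Choose a Borel subset of $S\F$ consisting of exactly one unit tangent vector to each closed leaf; this is possible because these leaves are compact. We identify $P$ with this set, which orients the closed leaves and makes $P$ a standard Borel space. If $\gamma\in P$ has length $T$ and leaf curve $\ell$, then $g_\ell$ commutes with translation by $T$, and we put
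\[
\rot_\gamma(g)=\lim_{n\to\infty}\frac{g_\ell^n(0)}{nT}.
\]
We recall the classical properties of this number; see \cite{Ghys}. It is independent of the metric and continuous in $g_\ell$ for the uniform topology. It is a homogeneous quasimorphism of defect at most $1$. Moreover,
\begin{equation}\label{eq:rot}
\rot_\gamma(g)-1\le\min_t\frac{g_\ell(t)-t}{T}\le\rot_\gamma(g)\le\max_t\frac{g_\ell(t)-t}{T}\le\rot_\gamma(g)+1 .
\end{equation}
The cocycle $\delta\rot_\gamma$ descends to $G$, where it represents, up to sign, the real bounded Euler class of the action on $\gamma$. By \eqref{eq:rot}, $\rot(g)$ is a bounded function on $P$. If $P$ is empty, then $\BF=0$ and $\|\rot(g)\|=0$.

\begin{Lemma}\label{lem:dense}
Every element of $\BF$ is within distance $2$ of $\rot(\Gamma)$.
\end{Lemma}

\begin{proof}
By homogeneity, the convex hull of $\rot(\Gamma)$ is its linear span. For a convex combination $g=\sum\lambda_ig_i$ in $\Gamma$, \eqref{eq:rot} gives $\|\rot(g)-\sum\lambda_i\rot(g_i)\|\le1$.
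\end{proof}

The next lemma explains why leaves which are not closed make no contribution.

\begin{Lemma}\label{lem:metric}
For every finite set $E\subset\Gamma$ there is a metric in which all closed leaves have length greater than $100$, and $|g|\le100(\|\rot(g)\|+2)$ for all $g\in E$.
\end{Lemma}

\begin{proof}
Start with any metric. Let $a(x)$ be the reciprocal of the length of the leaf through $x$, so that $a(x)=0$ if this leaf is not closed. A limit of periods of a flow is a period of the limiting orbit. Hence $a$ is upper semicontinuous, and it is bounded. We may thus choose smooth functions $a_k>a$ which decrease pointwise to $a$.

Multiply the length element by $a_k$. Every closed leaf now has length greater than $1$, and the new length of $\xi_g$ at $x=\ell(0)$ is
\[
\Big|\int_0^{g_\ell(0)}a_k(\ell(t))\,dt\Big| .
\]
These are continuous functions of $x$. As $k\to\infty$ they decrease to $a(x)|g_\ell(0)|$, which is at most $\|\rot(g)\|+1$ by \eqref{eq:rot}. By compactness of $M$, for large $k$ they are everywhere less than $\|\rot(g)\|+2$, for all $g\in E$. Now multiply all lengths by $100$.
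\end{proof}

\begin{Prop}\label{prop:dual}
The space $\BF$ is separable, and integration identifies the finite signed Borel measures on $P$ isometrically with $\BF^*$. For such a measure $\mu$, the homogeneous quasimorphism $q_\mu(g)=\int_P\rot_\gamma(g)\,d\mu(\gamma)$ has defect equal to the total variation $\|\mu\|$.
\end{Prop}

\begin{proof}
Let $\Omega$ be the set of $(v,t)\in S\F\times(0,\infty)$ such that $t$ is a period of $\ell_v$. It is closed in $S\F\times[t_0,\infty)$ for some $t_0>0$. On $\Omega$ the continuous functions $g_{\ell_v}^n(0)/(nt)$ converge, with error at most $1/n$, to a function $f_g$ with $|f_g(v,t)|\le|g|/t$. If $v$ is tangent to the leaf $\gamma$ of length $T$, then
\[
f_g(v,t)=\pm\frac Tt\,\rot_\gamma(g),
\]
where the sign depends only on $v$. So $\rot(g)\mapsto f_g$ extends to an isometric embedding $\BF\to C_0(\Omega)$, and $\BF$ is separable. By the theorems of Hahn--Banach and Riesz, every $\varphi\in\BF^*$ is given by a measure on $\Omega$ of norm $\|\varphi\|$. Multiplying by $\pm T/t$ and pushing forward, we represent $\varphi$ by a measure on $P$.

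Now let $\mu$ be a finite signed measure on $P$ and let $\varphi$ be its functional. The defect of $q_\mu$ is at most $\|\varphi\|$, and $\|\varphi\|\le\|\mu\|$. It remains to show that the defect is at least $\|\mu\|$.

Given $\eta>0$, the theorems of Hahn and Lusin give disjoint compact sets $Y_+,Y_-\subset P$ such that $\pm\mu\ge0$ on $Y_\pm$, the length $T_v$ is continuous on $Y=Y_+\cup Y_-$, and $|\mu|(P\setminus Y)<\eta$. Then $(v,s)\mapsto\ell_v(sT_v)$ is a homeomorphism from $Y\times\R/\Z$ onto a compact union of leaves $K$. Choose lifts $f_1,f_2$ of smooth diffeomorphisms of $\R/\Z$, each having a fixed point, with $f_2(0)=1/2$ and $f_1(1/2)=1$. Their rotation numbers vanish, while that of $f_1f_2$ is $1$. Use the pair $(f_1,f_2)$ over $Y_+$ and the pair $(f_2^{-1},f_1^{-1})$ over $Y_-$. This gives two continuous sections of $T\F|_K$ whose leafwise derivatives exceed $-c$ for some $c\in(0,1)$.

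We claim that any such section $\xi$ is a uniform limit on $K$ of elements of $\Gamma$. For $a>0$, let $A_a$ denote averaging over leaf segments of radius $a$; it acts on functions and, by parallel transport, on sections. The leafwise derivative of an average is a difference quotient. Take $a$ small, and then a smooth section $\xi'$ on $M$ sufficiently close to $\xi$ on $K$. Then $\xi''=A_a\xi'$ is close to $\xi$ on $K$, and its leafwise derivative exceeds $-c$ on a neighbourhood $O$ of $K$. Choose $b$ with $\|\xi''\|_\infty/(2b)<1-c$. Since $K$ is a union of leaves, there is a smooth function $\chi\colon M\to[0,1]$, equal to $1$ on $K$, such that $A_b\chi$ is supported in $O$. The section $(A_b\chi)\,\xi''$ agrees with $\xi''$ on $K$ and has leafwise derivative greater than $-1$ everywhere. This proves the claim.

We thus find $g,h\in\Gamma$ such that $\rot(gh)-\rot(g)-\rot(h)$ is within $\eta$ of $\pm1$ on $Y_\pm$. This function is bounded by $1$ on $P$, so the defect of $q_\mu$ is at least $(1-\eta)(\|\mu\|-\eta)-\eta$.
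\end{proof}

In particular, $\BF=\R^P$ when $P$ is finite.

\section{Tubes}\label{sec:tubes}

\noindent
In this section we fix a metric in which all closed leaves have length greater than $100$. The point is that no constant will depend on this metric, or on $\F$.

\begin{Def}
A \emph{tube} is a finite disjoint union of open subsets of $M$, each the image of a smooth open embedding $V\times(a,b)\to M$, with $b-a\le10$, which maps every line $\{y\}\times(a,b)$ into a leaf with unit speed.
\end{Def}

If $U$ is a tube, then $\Gamma_U$ is isomorphic to a group $H(V)$, and its elements have displacement at most $10$. We begin with a covering lemma in the manner of \cite{BLR,KR}. In the smooth setting, the general position it requires is a matter of measure zero.

\begin{Lemma}\label{lem:cover}
There are smooth open embeddings $\iota_j\colon V_j\times(-5,5)\to M$, for $1\le j\le20d$, which map lines into leaves with unit speed, such that the sets $\iota_j(V_j\times(-3,3))$ cover $M$.
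\end{Lemma}

\begin{proof}
Choose small transversal discs $D_1,\dots,D_p$, each identified with the open ball of radius $2$ in $\R^{d-1}$ and equipped with a smooth field of unit vectors in $T\F$. Let $D$ be their abstract disjoint union, and let $\ell_y$ be the leaf curve starting at $y\in D$. We arrange that $(y,t)\mapsto\ell_y(t)$ embeds each $D_i\times(-50,50)$, and that every point of $M$ is of the form $\ell_y(t)$ with $|y|<1$ and $|t|<1$. Distances below are measured along leaves, and are infinite between different leaves. Distinct points of the same disc have distance at least $50$.

For $\theta\in(1,2)$ we colour $D_1,D_2,\dots$ in turn. A point $y\in D_i$ receives colour $0$ if $|y|\ge\theta$, or if an earlier disc contains a point of nonzero colour at distance at most $\theta$ from $y$. Otherwise $y$ receives the least positive integer which is not the colour of a point of an earlier disc at distance at most $10\theta$ from $y$. Points of nonzero colour are more than $\theta$ apart, so each has at most $18$ others within distance $10\theta$. Thus all colours are at most $20$. Points of the same nonzero colour are more than $10$ apart, and every point of $M$ is at distance less than $3$ from a point of nonzero colour.

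Call $\theta$ \emph{critical} for a leaf $L$ if $L$ contains some $y\in D$ with $|y|=\theta$, or two points of $D$ at distance $\theta$ or $10\theta$. We claim that if $\theta$ is not critical for $L$, then the colouring is constant near each $y\in D_i$ lying on $L$. We use induction on $i$. Since $|y|\ne\theta$, it suffices to show that, for $j<i$, $c\ne0$ and $a\in\{\theta,10\theta\}$, the statement
\begin{center}
$y'$ has distance at most $a$ from a point of colour $c$ in $D_j$
\end{center}
has the same truth value for all $y'\in D_i$ near $y$. Suppose that it holds for $y$, with witness $z$. The distance is then less than $a$, and by induction a neighbourhood of $z$ has colour $c$. By holonomy, the statement holds near $y$. Conversely, suppose that it holds along a sequence converging to $y$. The witnesses have norm less than $\theta<2$, so they accumulate at some $z\in D_j$ at distance at most $a$ from $y$. This point lies on $L$, so it has colour $c$ by induction. The claim follows.

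For each $i$, the set $\{(y,t)\in D\times\R:\ell_y(t)\in D_i\}$ is a countable union of graphs of smooth functions $t_\alpha$ on open subsets of $D$. Every critical $\theta$ for the leaf through $y$ is one of the numbers
\[
|\ell_y(t_\alpha(y))|,\qquad t_\alpha(y)-t_\beta(y),\qquad \tfrac1{10}(t_\alpha(y)-t_\beta(y)),
\]
and these depend smoothly on $y$ where they lie in $(1,2)$. Every leaf meets $D$. Hence the tuples $(\theta_1,\dots,\theta_d)\in(1,2)^d$ whose entries are all critical for one and the same leaf lie in countably many smooth images of open subsets of $\R^{d-1}$. They form a null set. Fix a tuple outside it.

Let the $V_j$ be the interiors in $D$ of the colour classes $1,\dots,20$ for $\theta_1,\dots,\theta_d$, and put $\iota_j(y,t)=\ell_y(t)$. These maps are injective local diffeomorphisms. For each leaf, some $\theta_k$ is not critical, and the claim shows that the corresponding sets $\iota_j(V_j\times(-3,3))$ cover that leaf.
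\end{proof}

As in \cite[Section~7]{HSWW}, we now replace the cover by a map which is Lipschitz along the leaves. We shall need to enclose in one tube the preimages of several small sets at once. Give $\R^{40d}$ the maximum norm, and write $Y^s$ for the open $s$-neighbourhood of a subset $Y$.

\begin{Prop}\label{prop:tubes}
There are absolute constants $\lambda\ge1$ and $\kappa_1,\kappa_2,\ldots$, and a smooth map $\Psi\colon M\to[-5,5]^{40d}$ which is $\lambda$-Lipschitz along the leaves, with the following property. If $Y\subset\R^{40d}$ is a union of $n$ open sets of diameter at most $s$, where $0<\kappa_ns\le1/4$, then there is a tube $U$ with
\[
\Psi^{-1}(Y)\subset U\subset\Psi^{-1}(Y^{\kappa_ns}).
\]
\end{Prop}

\begin{proof}
Choose compactly supported smooth functions $\chi_j\colon V_j\to[0,1]$ such that the sets $\iota_j(\{\chi_j=1\}\times[-3,3])$ still cover $M$. Fix a smooth function $\beta\colon\R\to[0,1]$ which is supported in $(-5,5)$ and equal to $1$ on $[-3,3]$. Define $\Psi_j\colon M\to\R^2$ by
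\[
\Psi_j(\iota_j(y,t))=\chi_j(y)\beta(t)\cdot(1,t),
\]
and by zero outside the image of $\iota_j$. Put $\Psi=(\Psi_j)_j$, and let $\lambda\ge1$ be a Lipschitz constant for $t\mapsto\beta(t)(1,t)$.

First let $Y$ be open of diameter at most $s\le1/4$. If $\Psi^{-1}(Y)$ is empty we take $U$ empty. Otherwise $\Psi^{-1}(Y)$ contains a point at which some $\Psi_j$ equals $(1,t_0)$, with $|t_0|\le3$. At any other point $x\in\Psi^{-1}(Y)$, the first coordinate $w$ of $\Psi_j(x)$ is at least $1-s$. So $x=\iota_j(y,t)$ for some $(y,t)$ with $|wt-t_0|\le s$, and hence $|t-t_0|\le6s$. The points $y$ which occur in this way form an open set $V\subset V_j$. The tube $U=\iota_j(V\times(t_0-7s,t_0+7s))$ satisfies
\[
\Psi^{-1}(Y)\subset U\subset\Psi^{-1}(Y^{14\lambda s}).
\]

In general, put $\kappa_n=14\lambda(2+28\lambda)^n$. As long as two of the given sets have distance at most $28\lambda s$, replace them by their union and replace $s$ by $(2+28\lambda)s$. This stops after fewer than $n$ steps. We are left with open sets of diameter at most $s'$ and mutual distances greater than $28\lambda s'$, where $14\lambda s'\le\kappa_ns$ for the original $s$. The tubes attached to these sets by the first part have disjoint images under $\Psi$. Their union is therefore a tube, and it is as required.
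\end{proof}

\section{Acyclicity of the approximate kernel}

\noindent
A map of finite defect has no kernel in the usual sense, but it does single out an increasing family of subcomplexes of the nerve.

\begin{Def}\label{def:kernel}
Let $\rho$ be a map from a group $\Lambda$ to a normed space. For $R\ge0$, let $\Nv_R\Lambda\subset\Nv\Lambda$ consist of the simplices with $\|\rho(g_{ij})\|\le R$ for all $i<j$. We say that $\rho$ has \emph{acyclic approximate kernel} if for all $n\ge1$ and $R\ge0$ there are $R'\ge R$ and $C$ with the following property: the restriction to $\Nv_R\Lambda$ of any bounded $n$-cocycle $\omega$ on $\Nv_{R'}\Lambda$ is the coboundary of a cochain of norm at most $C\|\omega\|$.
\end{Def}

\begin{Thm}\label{thm:kernel}
The map $\rot\colon\Gamma\to\BF$ has acyclic approximate kernel. One can take $R'=R+2$, and $C$ depending only on $n,R,d,r$.
\end{Thm}

For the proof we need convex combinations in $\Gamma$ with variable coefficients. We evaluate the coefficients at the image point. This makes the construction equivariant, and requires no control on the derivatives of the elements being combined.

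\begin{Lemma}\label{lem:barycentre}
Let $h_1,\dots,h_m$ be a smooth partition of unity on $M$ whose leafwise derivatives satisfy $\eps\sum_k|h_k'|\le1/2$. Let $g_1,\dots,g_m\in\Gamma$ satisfy $|g_jg_k^{-1}|\le\eps$ for all $j,k$. Then there is a unique element $g=\langle g_1,\dots,g_m\rangle$ of $\Gamma$ such that
\begin{equation}\label{eq:barycentre}
g_\ell(t)=\sum_{k=1}^m h_k\big(\ell(g_\ell(t))\big)\,(g_k)_\ell(t)
\end{equation}
for all $\ell$ and $t$. Moreover:
\begin{enumerate}
\item $\langle f,\dots,f\rangle=f$ and $\langle g_1f,\dots,g_mf\rangle=gf$ for all $f\in\Gamma$.
\item $\min_k(g_k)_\ell\le g_\ell\le\max_k(g_k)_\ell$.
\item If $g'=\langle g'_1,\dots,g'_m\rangle$, where $g'_k=g_k$ for all $k$ outside a set $J$, then $g'g^{-1}$ is supported in $\bigcup_{k\in J}\supp h_k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $F(u,t)=\sum_kh_k(\ell(u))(g_k)_\ell(t)-u$. Since $\sum_kh_k=1$,
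\[
\partial_uF=\sum_k(h_k\circ\ell)'(u)\big((g_k)_\ell(t)-(g_1)_\ell(t)\big)-1\le-\tfrac12 .
\]
Also $F$ is strictly increasing in $t$, with $\partial_tF>0$ if $r\ge1$. So $F(\cdot,t)$ has a unique zero $g_\ell(t)$, which is strictly increasing in $t$, with positive derivative if $r\ge1$. It is a $C^r$-function of $\ell'(0)$ and $t$, and it is compatible with the reparametrizations $t\mapsto\pm t+c$ of $\ell$. This defines $g\in\Gamma$. Assertion (1) follows from uniqueness and (2) from \eqref{eq:barycentre}. If $\ell(u)$ lies outside the set in (3), then the two tuples give the same function $F(u,\cdot)$. Hence $g_\ell^{-1}(u)=(g'_\ell)^{-1}(u)$, which proves (3).
\end{proof}

\begin{Notation}\label{not:constants}
For $n\ge1$, put
\[
s_q=\tfrac14(1+3\kappa_n)^{q-n-1}\qquad(0\le q\le n+1).
\]
Fix a smooth partition of unity $f_1,\dots,f_m$ on $[-5,5]^{40d}$ whose supports have diameter at most $s_0$. Given a metric in which all closed leaves have length greater than $100$, put $h_k=f_k\circ\Psi$, with $\Psi$ as in Proposition~\ref{prop:tubes}. Since $\Psi$ is $\lambda$-Lipschitz along the leaves, there is $\eps>0$ with $\eps\sum_k|h_k'|\le1/2$ for every such metric. Both $m$ and $\eps$ depend only on $n$ and $d$.
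\end{Notation}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Let $\omega$ be a bounded $n$-cocycle on $\Nv_{R+2}\Gamma$. It suffices to find a primitive of norm at most $C\|\omega\|$ on each finite subcomplex $\Sigma\subset\Nv_R\Gamma$ of dimension at most $n$, since a subnet of these primitives converges pointwise by Tychonoff's theorem.

Fix $\Sigma$. By Lemma~\ref{lem:metric} there is a metric in which all closed leaves have length greater than $100$ and all simplices of $\Sigma$ have diameter at most $100(R+2)$. By \eqref{eq:rot}, every simplex of $\Nv\Gamma$ of diameter at most $100(R+2)$ belongs to $\Nv_{R+2}\Gamma$. We use Notation~\ref{not:constants} for this metric. We work in degrees at most $n$, and call an operator \emph{controlled} if its norm is bounded in terms of $n,R,d,r$.

\smallskip\noindent\emph{Step 1: subdivision.}
Tuples in the convex set $\Gamma$ are affine simplices. Barycentric subdivision and its standard chain homotopy to the identity \cite[proof of Proposition~2.21]{Hatcher} commute with affine maps, so they descend to $\Nv\Gamma$. They stay inside convex hulls, and subdivision multiplies diameters by at most $n/(n+1)$. Iterating a number of times which depends only on $n,R,\eps$, we obtain a controlled chain map $S$ and a controlled homotopy $T_1$ with
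\[
\id-S=\partial T_1+T_1\partial .
\]
Here $T_1$ does not increase diameters, and $S$ maps chains on $\Sigma$ to chains of simplices of diameter at most $\eps$.

\smallskip\noindent\emph{Step 2: fragmentation.}
For a simplex $\sigma=[g_0,\dots,g_q]$, put
\[
Q(\sigma)=\Psi\Big(\bigcup_{i,j}\supp g_{ij}\Big).
\]
This set decreases when we pass to a face. Let $X\subset\Nv\Gamma$ be the subcomplex of those $\sigma$ for which $Q(\sigma)$ is a union of $n$ sets of diameter at most $s_0$.

Suppose that $\sigma$ has diameter at most $\eps$. For $a\in\{0,\dots,q\}^m$ put $g_a=\langle g_{a_1},\dots,g_{a_m}\rangle$. The assignment $a\mapsto g_a$ on vertices defines a simplicial map
\[
\sigma_\#\colon(\Delta^q)^m\to\Nv\Gamma .
\]
These maps are compatible with passing to faces of $\sigma$. By Lemma~\ref{lem:barycentre}(1), $\sigma_\#$ is independent of the tuple representing $\sigma$, and it maps the diagonal simplex to $\sigma$. By Lemma~\ref{lem:barycentre}(2), no simplex in its image has larger diameter than $\sigma$.

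Apply to the diagonal simplex of $(\Delta^q)^m$ the Alexander--Whitney map to $C_*(\Delta^q)^{\otimes m}$, then the shuffle map back to $C_*((\Delta^q)^m)$, and then $\sigma_\#$. Call the result $\Phi\sigma$. By the Eilenberg--Zilber theorem, the composite of the first two maps is naturally chain homotopic to the identity. So $\Phi$ is a chain map on simplices of diameter at most $\eps$, and
\[
\id-\Phi=\partial T_2+T_2\partial ,
\]
where $T_2\sigma$ is the image under $\sigma_\#$ of a chain depending only on $q$ and $m$. Thus $\Phi$ and $T_2$ are controlled and do not increase diameters.

In a tensor product of $m$ simplices of total degree $q$, all but at most $q$ factors are vertices. Each simplex of the corresponding shuffle product is constant in those coordinates. By Lemma~\ref{lem:barycentre}(3), $\Phi\sigma$ is therefore a chain on $X$ whenever $q\le n$.

\smallskip\noindent\emph{Step 3: filling inside tubes.}
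Let $\sigma$ be a $q$-simplex of $X$, with $1\le q\le n$. Then $Q(\sigma)^{s_q}$ is a union of $n$ open sets of diameter at most $3s_q$, and $3\kappa_ns_q\le1/4$. By Proposition~\ref{prop:tubes} there is a tube $U(\sigma)$ with
\[
\Psi^{-1}\big(Q(\sigma)^{s_q}\big)\subset U(\sigma)\subset\Psi^{-1}\big(Q(\sigma)^{s_{q+1}}\big).
\]
Thus $\sigma$ lies in $\Nv\Gamma_{U(\sigma)}$, and $U(\tau)\subset U(\sigma)$ for every proper face $\tau$ of positive dimension.

We define by induction a controlled operator $T_3$, zero in degree $0$, such that $T_3\sigma$ is an $\ell^1$-chain on $\Nv\Gamma_{U(\sigma)}$ and
\[
\id=\partial T_3+T_3\partial\qquad\text{on }C_q(X),\quad1\le q\le n .
\]
If $T_3$ is defined below degree $q$, then $\sigma-T_3\partial\sigma$ is an $\ell^1$-cycle on $\Nv\Gamma_{U(\sigma)}$ of controlled norm. (For $q=1$ this holds because the nerve has a single vertex.) Let $T_3\sigma$ be a filling given by Lemma~\ref{lem:local}(2). Its simplices have diameter at most $10$.

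\smallskip
Put $T=T_1+T_2S+T_3\Phi S$. This is a controlled operator from chains on $\Sigma$ to $\ell^1$-chains on $\Nv_{R+2}\Gamma$, and $\partial T+T\partial=\id$ in degree $n$. As $\omega$ vanishes on boundaries of $\ell^1$-chains, $\omega\circ T$ is the required primitive on $\Sigma$.
\end{proof}

\section{Reduction to Eilenberg--MacLane spaces}

\noindent
We now show that a map with acyclic approximate kernel and coarsely dense image determines bounded cohomology. This has nothing to do with foliations, so we state it in general. The argument is a bounded version of the proof of Quillen's Theorem~A \cite{Quillen}.

\begin{Notation}
Let $A$ be a subgroup of a normed space. The $q$-simplices of the complex $L(A)$ are all families $b=(b_{ij})_{0\le i<j\le q}$ in $A$, and faces are obtained by deleting an index. We put $b_{ii}=0$, and write $s_ib$ for the simplex in which the index $i$ is repeated. The $q$-simplices of $K(A)$ are the $A$-valued $2$-cocycles on $\Delta^q$. These are exactly the families
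\[
(\delta b)_{ijk}=b_{jk}-b_{ik}+b_{ij},\qquad i<j<k.
\]
The \emph{size} of $\delta b$, and also of $b$, is $\max\|(\delta b)_{ijk}\|$, understood as $0$ if $q<2$. On a complex whose simplices have sizes, a cochain is \emph{locally bounded} if for each $R$ it is bounded on the simplices of size at most $R$. We write $C^*_{\lb}$ for these cochains and $H^*_{\lb}$ for their cohomology.

A map $\rho\colon\Lambda\to A$ sends a simplex $\sigma$ of $\Nv\Lambda$ to the simplex $\rho(\sigma)=(\rho(g_{ij}))$ of $L(A)$. Its size is at most the defect of $\rho$.
\end{Notation}

\begin{Thm}\label{thm:reduction}
Let $\rho\colon\Lambda\to A$ have acyclic approximate kernel, with $\rho(1)=0$. Suppose that its defect is at most $D$, and that every element of $A$ is within $D$ of its image. Then $\delta\rho\colon\Nv\Lambda\to K(A)$ induces a ring isomorphism $H^*_{\lb}(K(A))\to H^*_b(\Lambda)$.
\end{Thm}

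\begin{proof}
Simplicial maps respect cup products. We show that each of the maps $\delta\colon L(A)\to K(A)$ and $\rho\colon\Nv\Lambda\to L(A)$ induces an isomorphism.

\smallskip\noindent\emph{Step 1: the map $\delta$.}
It identifies $C^q_{\lb}(K(A))$ with the cochains in $C^q_{\lb}(L(A))$ which are invariant under $b\mapsto b+\delta a$ for all $a\in A^{q+1}$, where $(\delta a)_{ij}=a_j-a_i$. These translations preserve size. Choose an invariant mean $\mathfrak m$ on the discrete abelian group $A$, and put
\[
(E\omega)(b)=\mathfrak m_{a_0}\cdots\mathfrak m_{a_q}\,\omega(b+\delta a).
\]
Since the means are taken in the order of the vertices, $E$ commutes with the coboundary. It is a projection onto the invariant cochains. It is homotopic to the identity through the averaged prism operator, which sends a $(q+1)$-cochain $\omega$ to
\[
b\longmapsto\sum_{i=0}^q(-1)^i\,\mathfrak m_{a_0}\cdots\mathfrak m_{a_q}\,\omega\big(s_ib+\delta(0,\dots,0,a_i,\dots,a_q)\big).
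\]
All simplices in this formula have the same size as $b$, so the operator preserves local boundedness. Hence $\delta$ induces an isomorphism.

\smallskip\noindent\emph{Step 2: a mapping cylinder.}
For $p,q\ge-1$, not both $-1$, let $W_{p,q}$ be the set of pairs $(\sigma,b)$, where $\sigma$ is a $p$-simplex of $\Nv\Lambda$ and $b$ is a $(p+q+1)$-simplex of $L(A)$ whose restriction to the first $p+1$ vertices is $\rho(\sigma)$. For $p=-1$ there is no $\sigma$. We call the first $p+1$ vertices \emph{front} vertices and the others \emph{back} vertices. Under deletion of vertices these pairs form a complex $W$, and we give $(\sigma,b)$ the size of $b$.

The complex $W$ contains $\Nv\Lambda=W_{\bullet,-1}$, on which locally bounded means bounded, and $L(A)=W_{-1,\bullet}$. The map $(\sigma,b)\mapsto b$ is a retraction onto $L(A)$ which restricts to $\rho$ on $\Nv\Lambda$. So it suffices to prove that the complexes $C^*_{\lb}(W,L(A))$ and $C^*_{\lb}(W,\Nv\Lambda)$, of cochains vanishing on these subcomplexes, are exact. They are the total complexes of $C_{\lb}(W_{p,q})$ in the ranges $p\ge0$ and $q\ge0$, respectively.

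For fixed $p\ge0$, the complex $C_{\lb}(W_{p,\bullet})$ is exact. Indeed, the map $(\sigma,b)\mapsto(\sigma,s_pb)$, which repeats the last front vertex as a new first back vertex, preserves size and gives a contracting homotopy. This settles the first complex. For the second, it remains to show that $C_{\lb}(W_{\bullet,q})$ is exact for fixed $q\ge0$.

\smallskip\noindent\emph{Step 3: the fibres.}
For integers $R\ge D$, let $C_R$ be the complex of bounded functions on the part of $W_{\bullet,q}$ of size at most $R$. Then $C_{\lb}(W_{\bullet,q})=\varprojlim C_R$, and the restriction maps are onto. We shall show that for all $p$ and $R$ there is $R'$ such that
\begin{equation}\label{eq:prozero}
H^p(C_{R'})\to H^p(C_R)\quad\text{is zero.}
\end{equation}
Both $\varprojlim$ and $\varprojlim^1$ of the cohomology groups then vanish, and Milnor's exact sequence gives exactness.

Fix a $q$-simplex $c$ of $L(A)$ of size at most $R$. Let $F_R(c)$ be the complex of elements of $W_{p,q}$, $p\ge0$, of size at most $R$ and with back face $c$. Its $p$-simplices can be written as $([g_0,\dots,g_p];u_0,\dots,u_p)$, where $u_i\in A^{q+1}$ lists the values of $b$ from the $i$-th front vertex to the back vertices. The size condition says that
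\begin{equation}\label{eq:size}
\|u_i(j)+c_{jj'}-u_i(j')\|\le R,\qquad
\|\rho(g_{ii'})+u_{i'}(j)-u_i(j)\|\le R
\end{equation}
for $i\le i'$ and $j\le j'$. The complex $C_R$ is the $\ell^\infty$-product over $c$ of the augmented bounded cochain complexes of the $F_R(c)$.

Choose $\theta\colon A\to\Lambda$ with $\|\rho(\theta(a))-a\|\le D$ for all $a$. Put
\[
g_i'=\theta(u_i(0))^{-1}g_i\qquad\text{and}\qquad u^*(j)=c_{0j}.
\]
Then $\rho(g'_i(g'_{i'})^{-1})$ is within $5D$ of $-u_i(0)+\rho(g_{ii'})+u_{i'}(0)$. By \eqref{eq:size} we obtain simplicial maps
\begin{align*}
\alpha&\colon F_R(c)\to\Nv_{R+5D}\Lambda, & (\sigma;u_0,\dots,u_p)&\mapsto[g'_0,\dots,g'_p],\\
\beta&\colon\Nv_{R'}\Lambda\to F_{R'}(c), & \sigma&\mapsto(\sigma;u^*,\dots,u^*),
\end{align*}
for any $R'\ge2R+5D$. The composite $\beta\alpha$ is homotopic to the inclusion $F_R(c)\subset F_{R'}(c)$ through the prism with simplices
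\[
\big([g_0,\dots,g_k,g'_k,\dots,g'_p];\,u_0,\dots,u_k,u^*,\dots,u^*\big),\qquad0\le k\le p .
\]
To see that these have size at most $R'$, it remains to consider $i\le k\le i'$. The element $\rho(g_i(g'_{i'})^{-1})+u^*(j)-u_i(j)$ is within $2D$ of
\[
\big(\rho(g_{ii'})+u_{i'}(0)-u_i(0)\big)+\big(u_i(0)+c_{0j}-u_i(j)\big),
\]
so its norm is at most $2R+2D$.

Let $\omega$ be a bounded $p$-cocycle on $F_{R'}(c)$, with $p\ge1$. On $F_R(c)$ it differs from $\alpha^*\beta^*\omega$ by the coboundary of a cochain of norm at most $p\|\omega\|$. If $R'$ is large enough, Definition~\ref{def:kernel} gives a primitive of $\beta^*\omega$ on $\Nv_{R+5D}\Lambda$ of norm at most $C\|\omega\|$. Neither $R'$ nor $C$ depends on $c$, and \eqref{eq:prozero} follows for $p\ge1$. For $p=0$, the prism shows that $\omega$ is constant on $F_R(c)$, because the nerve has a single vertex; so it comes from degree $-1$. For $p=-1$ it suffices to note that $F_R(c)$ is nonempty. This proves \eqref{eq:prozero}.
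\end{proof}

\begin{Thm}\label{thm:main}
The cocycle $\delta\rot$ induces a ring isomorphism
\[
H^*_{\lb}(K(\BF))\cong H^*_b(\Gamma)\cong H^*_b(G).
\]
In degree two, $\mu\mapsto[\delta q_\mu]$ identifies the finite signed Borel measures on $P$ with $H^2_b(G)$. If $P$ has $N<\infty$ elements, then $H^*_b(G)$ is the polynomial ring on the $N$ bounded Euler classes.
\end{Thm}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:dense}, Theorems~\ref{thm:kernel} and~\ref{thm:reduction}, and Remark~\ref{rmk:center}. A $2$-cocycle on $K(\BF)$ is the sum of a constant and an additive function on $\BF$, and the coboundaries are the constants. A locally bounded additive function is linear and continuous. So $H^2_{\lb}(K(\BF))=\BF^*$, and Proposition~\ref{prop:dual} gives the second assertion.

If $P$ has $N$ elements, then $\BF=\R^N$. Let $\rho\colon\Gamma\to\Z^N$ be obtained by rounding the coordinates of $\rot$. As $\rho-\rot$ is bounded, Theorem~\ref{thm:reduction} applies to $\rho$ too. In each degree, $K(\Z^N)$ has only finitely many simplices of size at most $R$, so every cochain on it is locally bounded. Hence $H^*_b(\Gamma)$ is the ordinary real cohomology of $K(\Z^N,2)\simeq(\mathbb{CP}^\infty)^N$. The polynomial generators pull back to the classes $[\delta\rho_\gamma]=[\delta\rot_\gamma]$.
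\end{proof}

\section{Commutator length}

\noindent
In this section $r\in\{0,\infty\}$. The restriction is needed only for Lemma~\ref{lem:local}(3).

\begin{Lemma}\label{lem:fragment}
There is $C$, depending only on $d$, such that every $g\in\Gamma$ is a product of at most $C(1+\|\rot(g)\|)$ elements which, for a suitable metric, are supported in tubes.
\end{Lemma}

\begin{proof}
Choose a metric as in Lemma~\ref{lem:metric} for $E=\{g\}$, and use Notation~\ref{not:constants} with $n=1$. By Proposition~\ref{prop:tubes}, each $\supp h_k$ lies in a tube. Dividing the affine segment from $1$ to $g$ into equal parts, we write $g$ as a product of at most $1+|g|/\eps$ elements $f$ with $|f|\le\eps$. For such $f$, let $f^{(k)}=\langle f,\dots,f,1,\dots,1\rangle$, with $k$ entries equal to $f$. By Lemma~\ref{lem:barycentre}, $f$ is the product of the $m$ elements $f^{(k)}(f^{(k-1)})^{-1}$, and the $k$-th of these is supported in $\supp h_k$.
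\end{proof}

\begin{Thm}\label{thm:scl}
Let $r\in\{0,\infty\}$.
\begin{enumerate}
\item On $\Gamma$ we have $\cl(g)\le C(1+\|\rot(g)\|)$, where $C$ depends only on $d$.
\item For every conjugation-invariant norm $\nu$ on $\Gamma$ there is $C_\nu$ such that $\nu(g)\le C_\nu(1+\|\rot(g)\|)$ for all $g$.
\item Every homogeneous quasimorphism on $\Gamma$ equals $q_\mu$ for a unique finite signed Borel measure $\mu$ on $P$.
\item $\scl(g)=\frac12\|\rot(g)\|$ for all $g\in\Gamma$.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) Combine Lemma~\ref{lem:fragment} with Lemma~\ref{lem:local}(3).

(2) Fix one metric in which all closed leaves have length greater than $100$, with $h_k$ and $\eps$ as in Notation~\ref{not:constants} for $n=1$. Each $\supp h_k$ lies in a tube $V\times\R$, and hence in a relatively compact open subset $V'\times(-a,a)$ of it. By Lemma~\ref{lem:local}, the group of elements supported in this subset is perfect, and its conjugates by the powers of some $u_k$ commute. By \eqref{eq:BIP}, $\nu$ is bounded on it. The factorization in the proof of Lemma~\ref{lem:fragment} now shows that $\nu$ is bounded on $\{f:|f|\le\eps\}$.

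Next let $f$ be supported in a tube $V\times\R$ for any metric, say in $K\times[-a,a]$ with $K$ compact. Conjugating in $H(V)$, we can move its support into $K\times[-\eta,\eta]$ for arbitrarily small $\eta>0$. So $f$ is conjugate to an element whose displacement in the fixed metric is at most $\eps$. Thus $\nu$ is uniformly bounded on all such $f$, and Lemma~\ref{lem:fragment} applies.

(3) Let $q$ be a homogeneous quasimorphism. By Theorem~\ref{thm:main}, $[\delta q]=[\delta q_\mu]$ for a unique $\mu$. Then $q-q_\mu$ is homogeneous and at bounded distance from a homomorphism. As $\Gamma$ is perfect by (1), $q=q_\mu$.

(4) Bavard's theorem \cite{Bavard} states that $2\scl(g)$ is the supremum of $|q(g)|$ over the homogeneous quasimorphisms of defect at most $1$. By (3) and Proposition~\ref{prop:dual}, this supremum is $\|\rot(g)\|$.
\end{proof}

\section{Some consequences}

\begin{Cor}\label{cor:aperiodic}
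For every $r$, the group $G$ is boundedly acyclic if and only if $\F$ has no closed leaves. If $M$ is connected, $d\ge2$ and $r\in\{0,\infty\}$, then the five conditions of Theorem~\ref{intro:aperiodic} are equivalent.
\end{Cor}

\begin{proof}
The first statement follows from Theorem~\ref{thm:main}. If there are no closed leaves, then $G=\Gamma$ and $\rot=0$, so Theorem~\ref{thm:scl} gives conditions (2) and (3). Each of these implies (4); see \cite[Section~1.2]{BIP}.

Suppose that there is a closed leaf $\gamma$. If the kernel $Z$ of $\Gamma\to G$ is trivial, then $\rot_\gamma$ violates (4). Otherwise, by Remark~\ref{rmk:center}, $Z$ is cyclic and all leaves are closed. As $d\ge2$, there is a second closed leaf $\gamma'$, and some nontrivial linear combination of $\rot_\gamma$ and $\rot_{\gamma'}$ vanishes on $Z$. It descends to $G$, and it is nonzero by Proposition~\ref{prop:dual}.
\end{proof}

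To treat infinitely many closed leaves, we recall some Banach space theory. A map $F$ between real Banach spaces is \emph{quasi-linear} if it commutes with scalar multiplication and
\[
\|F(x+y)-F(x)-F(y)\|\le C(\|x\|+\|y\|)
\]
for some $C$. It is \emph{trivial} if its difference from some linear map, not necessarily continuous, is bounded on the unit ball. By Proposition~\ref{prop:dual}, $\BF$ is separable and its dual is isometric to an $L^1$-space. We use the following facts.
\begin{enumerate}
\item[(a)] A Banach space whose dual is an $L^1$-space is an $\mathcal L_\infty$-space \cite{LR}, and every real-valued quasi-linear map on an $\mathcal L_\infty$-space is trivial \cite{KaltonRoberts}.
\item[(b)] An infinite-dimensional separable Banach space whose dual is isometric to an $L^1$-space contains a copy of $c_0$ \cite{Zippin}. This copy is complemented by Sobczyk's theorem.
\item[(c)] There is a nontrivial quasi-linear map $c_0\to\ell^1$; equivalently, $\operatorname{Ext}(c_0,\ell^1)\ne0$ \cite{CC,CCKY}.
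\end{enumerate}

\begin{Cor}\label{cor:infinite}
For every $\F$ and $r$ we have $H^1_b(G)=H^3_b(G)=0$. If $\F$ has infinitely many closed leaves, then $H^n_b(G)\ne0$ for all other $n\ge0$. In particular, $\F$ has finitely many closed leaves if and only if $H^5_b(G)=0$.
\end{Cor}

\begin{proof}
Every group has $H^1_b=0$. In the other degrees we compute $H^n_{\lb}(K(\BF))$. Recall that the ordinary real homology of $K(A,2)$ is the symmetric algebra on $A\otimes_\Z\R$, placed in degree two.

\smallskip\noindent\emph{Degree three.}
A locally bounded $3$-cocycle is thus of the form $\delta f$ for some function $f\colon\BF\to\R$, and we may assume $f(0)=0$. Then $f(x+y)-f(x)-f(y)$ is bounded on bounded sets, say by $C$ for $\|x\|,\|y\|\le1$. We must make $f$ locally bounded by subtracting an additive function.

For $\|x\|\le1$, the function $t\mapsto\lfloor t\rfloor f(x)+f((t-\lfloor t\rfloor)x)$ on $\R$ has defect at most $2C$. Its homogenization is an additive function $\alpha_x$ with
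\[
\alpha_x(1)=f(x)\qquad\text{and}\qquad|f(tx)-\alpha_x(t)|\le2C\quad(0\le t\le1).
\]
Choose a Hamel basis of unit vectors $x_i$, and subtract from $f$ the additive function $\sum t_ix_i\mapsto\sum\alpha_{x_i}(t_i)$. Now $f$ is bounded on each segment $[0,1]x_i$, and hence on each bounded subset of a finite-dimensional subspace. The functions $\alpha_x$ belonging to the new $f$ are bounded on $[0,1]$, so they are linear. Thus $|f(tx)-tf(x)|\le2C$ for $0\le t\le1$ and $\|x\|\le1$. It follows that
\[
F(x)=\frac{\|x\|}{2}\Big(f\Big(\frac{x}{\|x\|}\Big)-f\Big(\frac{-x}{\|x\|}\Big)\Big),\qquad F(0)=0,
\]
is within $3C$ of $f$ on the unit ball, and so is quasi-linear. By (a), after subtracting a linear map, $f$ is bounded on the unit ball. It is then bounded on every ball, since $f(2x)-2f(x)$ is locally bounded.

\smallskip\noindent\emph{The remaining degrees.}
Let $P$ be infinite, so that $\BF$ is infinite-dimensional. If $A$ is isomorphic to a complemented subspace of $\BF$, then $H^*_{\lb}(K(A))$ is a direct summand of $H^*_{\lb}(K(\BF))$. For $A=\R$, all powers of the tautological class of degree two are nonzero, as they are nonzero on $K(\Z)$. This deals with even $n$.

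For $n=5+2j$, by (b) we may take $A=c_0\oplus c_0\oplus\R^j\cong c_0$. Let $z_1,\dots,z_{j+2}$ be the tautological $2$-cocycles of the factors of
\[
K(A)=K(c_0)\times K(c_0)\times K(\R)^j .
\]
Take $F\colon c_0\to\ell^1$ as in (c), and use the pairing of $\ell^1$ with $c_0$ to form the cochain
\[
\eta=\langle(F\circ z_1)\cup z_2\rangle\cup z_3\cup\dots\cup z_{j+2}.
\]
By quasi-linearity $\delta(F\circ z_1)$ is locally bounded, so $\delta\eta$ is a locally bounded $n$-cocycle. Suppose that $\delta\eta=\delta\beta$ with $\beta$ locally bounded.

For $x,y\in c_0$, let $w(x,y)$ be the shuffle product of the $2$-cycles $[x]-[0]$ and $[y]-[0]$ and of $j$ copies of $[1]-[0]$. Its homology class is additive in $x$ and in $y$, and $\eta(w(x,y))=\langle F(x),y\rangle$. For $\|x\|,\|y\|\le1$, the number and the sizes of its simplices are bounded. Since $\eta-\beta$ is a cocycle, $b(x,y)=(\eta-\beta)(w(x,y))$ is a biadditive function with
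\[
\sup_{\|x\|,\|y\|\le1}|b(x,y)-\langle F(x),y\rangle|<\infty .
\]
Hence each $b(x,\cdot)$ belongs to $c_0^*=\ell^1$, and the additive map $x\mapsto b(x,\cdot)$ is at bounded distance from $F$ on the unit ball. It is bounded on segments through $0$, so it is linear. This contradicts the choice of $F$.
\end{proof}

\begin{Rmk}
The vanishing of $H^2_b$ passes to directed unions of groups \cite{FLM}. The corresponding statement in degree five fails already for powers of the circle group. Taking for $M$ a disjoint union of $N$ circles, Theorem~\ref{thm:main} gives $H^5_b(\Homeo_+(S^1)^N)=0$. The constants in Theorem~\ref{thm:kernel} do not depend on $N$. By another application of Tychonoff's theorem, the rotation map from the union of the corresponding groups $\Gamma$ to $c_0$ has acyclic approximate kernel, and its image is dense. Theorem~\ref{thm:reduction} and the preceding proof then give $H^5_b(\bigoplus_{\mathbb N}\Homeo_+(S^1))\ne0$.
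\end{Rmk}

\begin{Exl}
Let $\F$ be the orbit foliation of a smooth flow without fixed points.
\begin{enumerate}
\item For Kuperberg's aperiodic flow on $S^3$ \cite{Kuperberg}, and for the horocycle flow of a closed hyperbolic surface, $G$ is boundedly acyclic. If $r\in\{0,\infty\}$, it is also uniformly perfect.
\item A linear flow on $S^{2N-1}\subset\mathbb C^N$ with rationally independent frequencies has $N$ closed orbits. So $H^*_b(G)=\R[e_1,\dots,e_N]$.
\item Suppose that there are infinitely many closed orbits, but only finitely many below any given period. Then $\BF\subset c_0(P)$ by \eqref{eq:rot}, and equality holds by Proposition~\ref{prop:dual}. All such flows, among them all Anosov flows, therefore give the same ring $H^*_b(G)\cong H^*_{\lb}(K(c_0))$.
\item Let $r\in\{0,\infty\}$. The time-$t$ map of the flow, viewed as an element of $\Gamma$, has stable commutator length $|t|/(2T)$, where $T\in(0,\infty]$ is the shortest period of a closed orbit.
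\end{enumerate}
\end{Exl}

\begin{thebibliography}{HSWW17}

\bibitem[AP16]{AP} J.~Aliste-Prieto and S.~Petite, \emph{On the simplicity of homeomorphism groups of a tilable lamination}, Monatsh. Math. \textbf{181} (2016).

\bibitem[BLR08]{BLR} A.~Bartels, W.~L\"uck and H.~Reich, \emph{Equivariant covers for hyperbolic groups}, Geom. Topol. \textbf{12} (2008).

\bibitem[Bav91]{Bavard} C.~Bavard, \emph{Longueur stable des commutateurs}, Enseign. Math. \textbf{37} (1991).

\bibitem[BIP08]{BIP} D.~Burago, S.~Ivanov and L.~Polterovich, \emph{Conjugation-invariant norms on groups of geometric origin}, Groups of diffeomorphisms, Adv. Stud. Pure Math. \textbf{52} (2008).

\bibitem[CC04]{CC} F.~Cabello S\'anchez and J.~M.~F. Castillo, \emph{Uniform boundedness and twisted sums of Banach spaces}, Houston J. Math. \textbf{30} (2004).

\bibitem[CCKY03]{CCKY} F.~Cabello S\'anchez, J.~M.~F. Castillo, N.~J. Kalton and D.~T. Yost, \emph{Twisted sums with $C(K)$ spaces}, Trans. Amer. Math. Soc. \textbf{355} (2003).

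\bibitem[CFLM23]{CFLM} C.~Campagnolo, F.~Fournier-Facio, Y.~Lodha and M.~Moraschini, \emph{An algebraic criterion for the vanishing of bounded cohomology}, arXiv:2311.16259.

\bibitem[EHN81]{EHN} D.~Eisenbud, U.~Hirsch and W.~Neumann, \emph{Transverse foliations of Seifert bundles and self homeomorphism of the circle}, Comment. Math. Helv. \textbf{56} (1981).

\bibitem[FLM23]{FLM} F.~Fournier-Facio, C.~L\"oh and M.~Moraschini, \emph{Bounded cohomology and binate groups}, J. Aust. Math. Soc. \textbf{115} (2023).

\bibitem[Fuk12]{Fukui} K.~Fukui, \emph{Commutator length of leaf preserving diffeomorphisms}, Publ. Res. Inst. Math. Sci. \textbf{48} (2012).

\bibitem[FY25]{FY} K.~Fukui and T.~Yagasaki, \emph{Boundedness of diffeomorphism groups of manifold pairs -- Circle case}, arXiv:2501.11363.

\bibitem[Ghy01]{Ghys} \'E.~Ghys, \emph{Groups acting on the circle}, Enseign. Math. \textbf{47} (2001).

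\bibitem[Gro82]{Gromov} M.~Gromov, \emph{Volume and bounded cohomology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{56} (1982).

\bibitem[Hat02]{Hatcher} A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[HSWW17]{HSWW} I.~Hirshberg, G.~Szab\'o, W.~Winter and J.~Wu, \emph{Rokhlin dimension for flows}, Comm. Math. Phys. \textbf{353} (2017).

\bibitem[KR83]{KaltonRoberts} N.~J. Kalton and J.~W. Roberts, \emph{Uniformly exhaustive submeasures and nearly additive set functions}, Trans. Amer. Math. Soc. \textbf{278} (1983).

\bibitem[KR17]{KR} D.~Kasprowski and H.~R\"uping, \emph{Long and thin covers for flow spaces}, Groups Geom. Dyn. \textbf{11} (2017).

\bibitem[Kup94]{Kuperberg} K.~Kuperberg, \emph{A smooth counterexample to the Seifert conjecture}, Ann. of Math. \textbf{140} (1994).

\bibitem[LR69]{LR} J.~Lindenstrauss and H.~P. Rosenthal, \emph{The $\mathcal L_p$ spaces}, Israel J. Math. \textbf{7} (1969).

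\bibitem[Mat71]{Mather} J.~N. Mather, \emph{The vanishing of the homology of certain groups of homeomorphisms}, Topology \textbf{10} (1971).

\bibitem[MM85]{MM} S.~Matsumoto and S.~Morita, \emph{Bounded cohomology of certain groups of homeomorphisms}, Proc. Amer. Math. Soc. \textbf{94} (1985).

\bibitem[MBT20]{MBT} N.~Matte Bon and M.~Triestino, \emph{Groups of piecewise linear homeomorphisms of flows}, Compos. Math. \textbf{156} (2020).

\bibitem[Mon22]{Monod} N.~Monod, \emph{Lamplighters and the bounded cohomology of Thompson's group}, Geom. Funct. Anal. \textbf{32} (2022).

\bibitem[MN23]{MN} N.~Monod and S.~Nariman, \emph{Bounded and unbounded cohomology of homeomorphism and diffeomorphism groups}, Invent. Math. \textbf{232} (2023).

\bibitem[Qui73]{Quillen} D.~Quillen, \emph{Higher algebraic $K$-theory. I}, Lecture Notes in Math. \textbf{341}, Springer, 1973.

\bibitem[Ryb95]{Rybicki} T.~Rybicki, \emph{The identity component of the leaf preserving diffeomorphism group is perfect}, Monatsh. Math. \textbf{120} (1995).

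\bibitem[Thu74]{Thurston} W.~Thurston, \emph{Foliations and groups of diffeomorphisms}, Bull. Amer. Math. Soc. \textbf{80} (1974).

\bibitem[Tsu06]{Tsuboi-foliation} T.~Tsuboi, \emph{On the group of foliation preserving diffeomorphisms}, Foliations 2005, World Scientific, 2006.

\bibitem[Tsu08]{Tsuboi-uniform} T.~Tsuboi, \emph{On the uniform perfectness of diffeomorphism groups}, Groups of diffeomorphisms, Adv. Stud. Pure Math. \textbf{52} (2008).

\bibitem[Woo71]{Wood} J.~W. Wood, \emph{Bundles with totally disconnected structure group}, Comment. Math. Helv. \textbf{46} (1971).

\bibitem[Zip69]{Zippin} M.~Zippin, \emph{On some subspaces of Banach spaces whose duals are $L_1$ spaces}, Proc. Amer. Math. Soc. \textbf{23} (1969).

\end{thebibliography}

\end{document}
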